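\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Fc{\mathcal{F}}
\def\Mc{\mathcal{M}}
\def\Lc{\mathcal{L}}
\def\eps{\varepsilon}
\def\tP{\mathsf{P}}
\def\tB{\mathsf{B}}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}

\begin{document}

\title{Stochastic control with many defaults:\\ reduction to a single Brownian problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stochastic control in a filtration progressively enlarged by a number of defaults of order $n$. The default intensity may depend on a hidden frailty, on the future of the reference filtration, on the current loss and on the control. When its unobserved part is H\"older continuous in time with exponent $\beta\in(1/2,1)$, we prove that all the defaults can be replaced by one Brownian observation per mark. Uniformly over all such problems, with bounded gains that are merely measurable in the control and in the hidden factors, the largest error on the value is of exact order $n^{-(2\beta-1)/(4\beta+2)}$. For $\beta\le1/2$ it does not tend to zero. The proof constructs transformations which turn a counting process into Gaussian white noise, and conversely, in real time and inside an arbitrary feedback loop. The asymptotic equivalence of Poisson and Gaussian experiments thus holds without anticipation, at the rate known to be optimal when the whole sample is available.
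\end{abstract}

\noindent{\bf MSC Classification (2020):} 93E20, 62B15, 60G55, 91G40.

\section{Introduction}

Optimization under default risk is usually set in a progressive enlargement of filtration. A reference filtration $\F$ carries the market information, and the agent also sees each default, with its mark, as it happens. Under the density hypothesis of \cite{EJJ}, and without the immersion property, Pham \cite{Pham} showed that a control problem with $n$ defaults splits into $n+1$ families of problems in $\F$. When $\F$ is Brownian, no jump term is left. The method was developed further in \cite{JKP,KL}. Its cost is a recursion of depth $n$, whose $k$-th level is indexed by $k$ times and $k$ marks, and this is out of reach for a large credit portfolio. One would like to remove the jumps in a single step, by exchanging all the defaults for a Brownian observation. Limit theorems for the loss process are well known \cite{Kurtz,GSSS}, and diffusion approximations are available for fully observed Markovian control problems with regular coefficients \cite{BF,ABC}. But closeness of paths does not compare the information that they carry. This information matters as soon as defaults reveal a hidden frailty \cite{DEHS}, or the future of the market, as they do when immersion fails.

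The comparison of information belongs to Le Cam's theory of experiments. By the work of Nussbaum \cite{Nus} and of Brown, Carter, Low and Zhang \cite{BCLZ}, a Poisson process with intensity $n\Lambda$ is asymptotically equivalent to the observation
\begin{equation}\label{wn}
dY_t=2\sqrt{\Lambda_t}\,dt+n^{-1/2}dB_t
\end{equation}
when $\Lambda$ is bounded below and has H\"older exponent $\beta>1/2$. Brown and Zhang \cite{BZ} proved that the threshold is sharp, and Ray and Schmidt-Hieber \cite{RS} found the exact rate for $\beta\le 1$. These equivalences use the whole sample at once. They do not apply to decisions taken along the way, nor to an intensity that reacts to those decisions. The comparison of sequential and filtered experiments is formalized in \cite{Gre,Nor}. The Gaussian approximations of sequential problems in \cite{LeCam,KW,HP,Adu} concern a constant finite-dimensional parameter in a shrinking neighbourhood.

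In this paper we prove that the exchange is legitimate for stochastic control, and we determine its cost. We compare a problem driven by defaults with the corresponding problem driven by an observation of the form \eqref{wn}. The reference filtration is arbitrary. Frailty, contagion and control of the intensity are allowed, and no Markov or convexity assumption is made. For $0<\beta<1$, Theorems \ref{main} and \ref{lower} show that the largest difference between the two values, over all problems of smoothness $\beta$ with gains in $[0,1]$, is of exact order
\[
1\wedge\eps_n,\qquad \eps_n:=n^{-\frac{2\beta-1}{4\beta+2}}.
\]
Controls pass from either model to the other through a transformation of the observations which depends neither on the gain nor on the law of the frailty. The exponent is that of \cite{RS}, so nothing is lost in the rate by acting in real time. To our knowledge, a nonanticipative equivalence was not known even for a deterministic unknown H\"older intensity.

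Our method does not use quantile couplings. Each waiting time between defaults is matched with a Brownian path run until it has risen by a fixed amount above its minimum. This is an embedding of Az\'ema--Yor type \cite{AY}; stopped Gaussian experiments go back to \cite{LeCam}, and level crossings were used for an offline equivalence in \cite{GLN}. The embedding produces the right noise, but on a random clock which drifts away from calendar time. The main new step is a predictable rearrangement of this noise over dyadic time scales. It restores the clock while delaying only a fraction of about $u^{-1/2}$ of the data by the time needed for $u$ defaults. The threshold $1/2$ comes from this exponent.

Section 2 constructs the transformations. Section 3 formulates the two control problems, and Section 4 proves the reduction. Section 5 shows that the rate and the threshold cannot be improved. Section 6 gives applications to credit portfolios.

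\section{Real-time conversion between defaults and Brownian observations}

In this section $\beta\in(1/2,1)$ and $\kappa\ge2$ are fixed, and time is scaled so that defaults arrive at a rate of order one. We use the following notations.

\smallskip
\noindent - We write $x\lesssim y$ for $x\le Cy$, and $\asymp$ for a two-sided bound. Constants may depend on $\beta$, $\kappa$, the number of marks, the constant $K$ in \eqref{rule}, and an exponent $p$ when one appears. We may always assume that $n$ is large. The total variation distance is $\|\P-\Q\|=\sup_\Gamma|\P(\Gamma)-\Q(\Gamma)|$.

\smallskip
\noindent - Let $f$ be predictable with values in $J=[2\kappa^{-1/2},2\kappa^{1/2}]$. A process $Z$ has \emph{type $\tP$ and signal $f$} if it is a counting process with intensity $r(f)=f^2/4$. It has \emph{type $\tB$ and signal $f$} if it is a Brownian motion with drift $r(f)=f$. The intensity or drift is called the \emph{rate}. In the vector case, the components have no common jumps, or are driven by independent Brownian motions.

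\smallskip
\noindent - $M$ and $m$ are the largest powers of $2$ not exceeding $n^{2\beta/(2\beta+1)}$ and $n^{(2\beta-1)/(2\beta+1)}$, and $S$ is the smallest multiple of $M$ with $S\ge\kappa n$. Thus
\begin{equation}\label{sc1}
(M/n)^\beta\asymp M^{-1/2},\qquad (m/n)^\beta\asymp M^{-1},\qquad M/m\asymp n/M\asymp\sqrt n\,\eps_n .
\end{equation}
Since $\beta<1$, we also have, for $p$ large enough,
\begin{equation}\label{sc2}
m\lesssim\sqrt M,\qquad (n/M)^{1/p}\sqrt M\lesssim n/M,\qquad (n/\sqrt M)^{1/2}\lesssim n/M .
\end{equation}

\noindent - A \emph{dyadic interval} is $[ju,(j+1)u)$ with $j\in\mathbb Z$ and $u\in\{m,2m,4m,\ldots,M\}$. The letter $u$ always ranges over this set. \emph{Block} $k$ is $I_k=[km,(k+1)m)$, and \emph{period} $q$ is $[qM,(q+1)M)$.

\subsection{The conversion theorem}

Fix an input type, the other type being the output type, and fix $\hat f_0\in J$. A \emph{converter} is a measurable map which computes an output path $Z^\out$ from an input path $Z^\inn$ and an auxiliary random variable $U$. The output up to time $(k+1)m$ must depend only on $U$ and on the input up to time $km$. In particular, a converter is nonanticipative.

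A \emph{feedback rule} is a sequence of $J$-valued Borel functions $f_k$ of the output path on $[0,km]$ such that, for every path,
\begin{equation}\label{rule}
|f_0-\hat f_0|\le KM^{-1/2},\qquad |f_k-f_j|\le K\big(|k-j|m/n\big)^\beta,\quad j,k\ge0 .
\end{equation}
We put $f(t)=f_k$ on $I_k$. In the \emph{closed loop}, $U$ is drawn at time $0$ and the input has signal $f$, computed from the output of the converter. We compare this output with a genuine process of the output type whose signal $f$ is computed from its own path. The law of the latter on $[0,S]$ is denoted by $\Q^f$. Both systems are defined block by block.

Let $g_s=f(qM)/2$ for $s$ in period $q$. To a path $Z$ we associate
\[
\Mc_t(Z)=Z_t-\int_0^t\frac{f(s)^2}4\,ds\quad\text{(type $\tP$)},\qquad
\Mc_t(Z)=\int_0^tg_s\,\big(dZ_s-f(s)ds\big)\quad\text{(type $\tB$)}.
\]

\begin{Theorem}\label{conv}
For either input type there is a converter, depending only on $n,\beta,\kappa$ and $\hat f_0$, such that for every feedback rule the closed loop satisfies
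\begin{align}
\big\|\mathrm{Law}(Z^\out_t,\ t\le S)-\Q^f\big\|&\lesssim\eps_n,\label{c1}\\
\E\Big[1\wedge n^{-1/2}\sup_{t\le S}\big|\Mc_t(Z^\inn)-\Mc_t(Z^\out)\big|\Big]&\lesssim\eps_n.\label{c2}
\end{align}
\end{Theorem}

\begin{Remark}
The converter does not know $f$. Estimate \eqref{c1} says that it transmits the information on $f$. Estimate \eqref{c2} says that it also transmits the fluctuations, which is needed for contagion and for claims on the loss.
\end{Remark}

We shall repeatedly use the following variant of the bounds in \cite{KLS}.

\begin{Lemma}\label{tv}
Let $Z$ be a scalar or vector process of either type, with rate $r$ under $\P$, and let $r'$ be predictable. Suppose that $r,r'$ take values in a fixed compact subset of $(0,\infty)$ and that $H_t=\int_0^t|r_s-r'_s|^2ds$ is bounded. Let $\P'$ be the Girsanov transform of $\P$ under which $Z$ has rate $r'$. Then
$\|\P-\P'\|\lesssim\E[1\wedge\sqrt{H_\infty}]$.
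\end{Lemma}

\begin{proof}
The density process $D$ satisfies $d\langle D\rangle\lesssim D_-^2dH$. Let $\sigma$ be the first time when $D\ge2$ or $H\ge1$, and $D^*=\sup_{t\le\sigma}|D_t-1|$. Lenglart's inequality gives $\E D^*\le3\E\langle D\rangle_\sigma^{1/2}\lesssim\E[1\wedge\sqrt{H_\infty}]$. Finally,
\[
\|\P-\P'\|=\E(1-D_\infty)^+\le\E D^*+\P(\sigma<\infty)\le2\E D^*+\P(H_\infty\ge1).\qedhere
\]
\end{proof}

\subsection{Cycles}

Let $\hat\varphi\in J$ and $a=\hat\varphi/2$. A \emph{cycle with reference $\hat\varphi$} is a continuous path $y$ started at $0$ and stopped at the first time $T^\tB$ when $x_s=y_s-\hat\varphi s$ is at height $1/a$ above its running minimum. We give it a second duration, $T^\tP=-a^{-1}\min_{s\le T^\tB}x_s$, so that
\begin{equation}\label{id}
a\,x_{T^\tB}=1-a^2T^\tP .
\end{equation}
For $\varphi\in J$, let $\mu_\varphi$ be the law of the cycle when $y$ is a Brownian motion with drift $\varphi$. Let $\mu'_\varphi$ be the law under which $T^\tP$ is exponential with rate $\varphi^2/4$ and the cycle, given $T^\tP$, has law $\mu_{\hat\varphi}(\cdot\,|\,T^\tP)$. Thus $\mu'_\varphi$ can be sampled from one waiting time without knowing $\varphi$.

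\begin{Lemma}\label{cyc}
Put $\theta=\varphi-\hat\varphi$. The following hold under $\mu_\varphi$, uniformly in $\varphi,\hat\varphi\in J$.

{\rm(i)} $T^\tP$ is exponential with rate $\varrho=\varphi^2/4+O(\theta^2)$, and $\varrho\asymp1$. Both durations have exponential tails, and each exceeds some $c>0$ with probability at least $c$.

{\rm(ii)} $\E[T^\tB-T^\tP]=O(|\theta|)$. The variables $\xi^\tP=1-\varrho T^\tP$ and $\xi^\tB=y_{T^\tB}-\varphi T^\tB$ are centred, and $|\xi^\tP-a\xi^\tB|\lesssim|\theta|(T^\tP+T^\tB)$.

{\rm(iii)} The relative entropy of $\mu_\varphi$ with respect to $\mu'_\varphi$ is $O(\theta^4)$.
\end{Lemma}

\begin{proof}
(i) When a Brownian motion with drift $\theta$ first rises by $b$ above its minimum, the depth of this minimum is exponential with rate $2\theta/(1-e^{-2\theta b})$, read as $1/b$ for $\theta=0$; see \cite{Tay}. With $z=2\theta/a$ we get
\[
\varrho=a^2z/(1-e^{-z})=a^2+a\theta+O(\theta^2),\qquad\text{while}\quad\varphi^2/4=a^2+a\theta+\theta^2/4 .
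\]
In each unit of time, $x$ increases by more than $1/a$ with probability bounded below. This gives the tail of $T^\tB$. The lower bounds are clear.

(ii) Wald's identity and \eqref{id} give $\theta\,\E T^\tB=(1-a^2/\varrho)/a=\theta a^{-2}+O(\theta^2)$. For $\theta=0$ we have $\E T^\tB=\E x_{T^\tB}^2=a^{-2}$. So both durations have mean $a^{-2}+O(|\theta|)$. By \eqref{id}, $\xi^\tP-a\xi^\tB=(a^2-\varrho)T^\tP+a\theta T^\tB$.

(iii) The densities of $\mu_\varphi$ and $\mu'_\varphi$ with respect to $\mu_{\hat\varphi}$ are $\exp(\theta x_{T^\tB}-\theta^2T^\tB/2)$ and $(\varphi/\hat\varphi)^2\exp(-(\varphi^2/4-a^2)T^\tP)$. By \eqref{id}, the logarithm of their ratio is
\[
R=\frac\theta a-2\log\Big(1+\frac\theta{2a}\Big)+\frac{\theta^2}4T^\tP-\frac{\theta^2}2T^\tB=O\big(\theta^2(1+T^\tP+T^\tB)\big).
\]
As $\E e^{-R}=1$, we have $\E R=\E[e^{-R}-1+R]\le\E[R^2e^{|R|}]$. This is $O(\theta^4)$ for small $|\theta|$ by (i). For other $\theta$ it suffices that $\E R$ is bounded.
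\end{proof}

\subsection{Construction of the converter}

All the random draws below use independent components of $U$.

\medskip
\noindent{\it Step 1: cutting the input into cycles.} Let $t_1=0$. As long as $t_i<S$, cycle $i$ starts at time $t_i$. Its reference is $\hat f_q$, where $q$ is the period containing $t_i$. For an input of type $\tB$, the cycle $y_i$ is read from the increments of the input after $t_i$. For an input of type $\tP$, we let $T_i^\tP$ be the waiting time to the next point, and draw $y_i$ from $\mu_{\hat f_q}(\cdot\,|\,T^\tP=T_i^\tP)$. Write $T_i^\inn,T_i^\out$ for the durations of the input and output types, and put $t_{i+1}=t_i+T_i^\inn$. The next reference $\hat f_{q+1}$ is the projection on $J$ of
\[
\sum y_i(T_i^\tB)\Big/\sum T_i^\tB,
\]
where the sums run over the cycles starting in period $q$. If there are none, $\hat f_{q+1}=\hat f_q$.

Each cycle yields a \emph{piece} of path of the output type, of length $T_i^\out$. For type $\tB$ it is $y_i$. For type $\tP$ it is an interval of length $T_i^\tP$ with a single point at its right end.

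\medskip
\noindent{\it Step 2: rearranging the pieces.} Let $\eta=(\beta-1/2)/2$ and
\[
w(u)=u^{-1/2}(M/u)^\eta\ \ (u<M),\quad w(M)=0,\qquad \pi_m=1-w(m),\quad \pi_u=w(u/2)-w(u)\ \ (u>m).
\]
Since $\eta<\beta-1/2$, we have $w(m)\to0$. Hence the $\pi_u$ are positive, and
\begin{equation}\label{pi}
\sum_u\pi_u=1,\qquad\pi_m\ge1/2,\qquad\pi_u\lesssim u^{-1/2}(M/u)^\eta\quad(u>m).
\end{equation}
For each $k\ge-2$ and each $u$ we introduce a \emph{cell} $(k,u)$ of capacity $m\pi_u$. The \emph{source} of $(k,m)$ is $I_k$. For $u>m$, the source of $(k,u)$ is the dyadic interval of length $u$ immediately preceding the one that contains $I_k$. The cells with a given source of length $u$ in $[0,S)$ have total capacity $u\pi_u$.

We build by concatenation a path $X$ of the output type, called the \emph{stream}. It has its own time axis, and its instants are assigned to cells, by intervals open on the left and closed on the right. A cell is full when the length assigned to it equals its capacity. \emph{Synthetic noise} means an independently simulated process of the output type with a given constant signal.

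The stream begins with synthetic noise of signal $\hat f_0$, which fills the finitely many cells whose source lies in $(-\infty,0)$. Then, for $k=0,\ldots,S/m-1$, \emph{round $k$} consists of two operations.
\begin{itemize}
\item[(a)] Append the pieces of the cycles starting in $I_k$. Assign each instant to the first non-full cell among those whose source contains $I_k$, these being ordered by increasing $u$ and then by their first index. If all are full, the instant is \emph{discarded}.
\item[(b)] Consider each dyadic interval $I$ ending at $(k+1)m$. If the cells with source $I$ are not all full, call $I$ \emph{short}, and fill them by appending synthetic noise of signal $\hat f_q$, where $q$ is the period containing $I$.
\end{itemize}
Let $D_k$ be the set of instants assigned to the cells $(k,u)$, $m\le u\le M$. For $-2\le k<S/m$ it has length exactly $m$. For $k\ge0$, the cell $(k,m)$ is filled during round $k$, and the other cells of $D_k$ are full before that round begins.

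\medskip
\noindent{\it Step 3: the output.} For $-2\le k\le S/m-3$, the increment of $Z^\out$ over $I_{k+2}$ is $X(D_k)=\int1_{D_k}dX$. Inside the block we interpolate with an independent Brownian bridge, or place the $X(D_k)$ points independently and uniformly. If round $k$ is not over at time $(k+2)m$, the output is kept constant from then on. No deadline is missed as long as every cycle has $T_i^\inn<m$. After time $S$ the output is constant.

\subsection{An ideal system}

Fix a feedback rule. In the \emph{ideal system} we run the same construction without deadlines, and we draw cycle $i$, given the past and the interpolation variables, from $\mu_{f(t_i)}$ with the current reference. This is well defined, because for $t_i\in I_k$ the value $f(t_i)=f_k$ is determined by earlier rounds. The input path is recovered from the cycles. We write $\P^*$ for the law of this system and $\|\cdot\|_p$ for the norm of $L^p(\P^*)$.

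For a dyadic interval $I\subset[0,S)$, let $\nu(I)$ be the number of cycles starting in $I$. Put
\[
\Delta_I=\sum_{t_i\in I}T_i^\out-|I|,\qquad T^*=\max_i\,(T_i^\tP+T_i^\tB),\qquad\theta_q=\sup_{qM\le t<(q+1)M}|f(t)-\hat f_q| .
\]

\begin{Lemma}\label{est}
For every $p\ge2$,
\begin{gather*}
\|\nu(I)\|_p\lesssim|I|,\qquad\P^*(T^*\ge m)\lesssim1/n,\qquad\|\theta_q\|_p\lesssim M^{-1/2},\\
\|\Delta_I\|_p\lesssim|I|^{1/2},\qquad\P^*(I\text{ is short})\lesssim(|I|/M)^p .
\end{gather*}
\end{Lemma}

\begin{proof}
By Lemma \ref{cyc}(i), $\nu(I)$ is stochastically dominated by a sum of $O(|I|)$ independent geometric variables. This is the first bound. It follows that $\|T^*\|_p\lesssim n^{1/p}$ for every $p$. As $m$ is of the order of a positive power of $n$, we obtain $\|T^*\|_p\lesssim\sqrt m$ for every $p$, and the second bound.

We record two facts. First, $\sum_{t_i\in I}T_i^\inn$ differs from $|I|$ by at most $T^*$. Second, the event $\{t_i\in I\}$ is known before cycle $i$ is drawn. So, if the $d_i$ are martingale differences with bounded conditional moments of each order, the Burkholder--Rosenthal inequality gives
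\begin{equation}\label{ros}
\Big\|\sum_{t_i\in I}d_i\Big\|_p\lesssim|I|^{1/2}.
\end{equation}

The bound on $\theta_0$ follows from \eqref{rule}. For $q\ge1$, let $I$ be period $q-1$. Choose $c>0$ such that $\E T^\tB\ge2c\,\E T^\inn$ under every $\mu_\varphi$. The two facts give $\sum_{t_i\in I}T_i^\tB\ge2cM-R$, with $R\ge0$ and $\|R\|_p\lesssim\sqrt M$. Now $y_i(T_i^\tB)=f(t_i)T_i^\tB+\xi_i^\tB$, and $f$ oscillates by $O(M^{-1/2})$ over two periods. Hence, if $R\le cM$,
\[
\theta_q\lesssim M^{-1/2}+M^{-1}\Big|\sum_{t_i\in I}\xi_i^\tB\Big| .
\]
If $R>cM$, then $\theta_q\lesssim1\lesssim R/M$. The third bound follows from \eqref{ros}.

Now let $I$ be contained in period $q$. By Lemma \ref{cyc}(ii), the conditional means of $T_i^\out-T_i^\inn$ over $t_i\in I$ sum to $O(\nu(I)\theta_q)$. Therefore $\|\Delta_I\|_p\lesssim\sqrt m+|I|^{1/2}+|I|M^{-1/2}\lesssim|I|^{1/2}$.

The last bound is trivial for $|I|=M$. Suppose that $I$ has length $u<M$ and is short. By the order used in (a), all the pieces of the cycles starting in $I$ went to cells whose source is contained in $I$. These cells have total capacity $u(\pi_m+\cdots+\pi_u)=u(1-w(u))$. Thus $\Delta_I\le-\sqrt u\,(M/u)^\eta$, and Markov's inequality with exponent $p/\eta$ concludes.
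\end{proof}

\begin{Lemma}\label{couple}
The closed loop and the ideal system can be coupled so that their inputs and outputs agree on $[0,S]$ with probability $1-O(\eps_n)$.
\end{Lemma}

\begin{proof}
In the closed loop, replace the input signal on $(t_i,t_{i+1}\wedge(t_i+m)]$ by $f(t_i)$. The change is $O(1/M)$ on a time interval of length $O(n)$, so by Lemma \ref{tv} it moves the law by $O(\eps_n)$. Up to the first cycle with $T_i^\inn\ge m$, the modified system is the ideal one if the input has type $\tB$. If the input has type $\tP$, it is the variant of the ideal system in which $\mu'$ replaces $\mu$. By the chain rule and Lemmas \ref{cyc}(iii) and \ref{est}, the relative entropy of the ideal system with respect to this variant is at most a constant times
\[
\sum_q\E^*\big[\nu(\text{period }q)\,\theta_q^4\big]\lesssim n/M^2\asymp\eps_n^2 .
\]
We conclude with Pinsker's inequality and $\P^*(T^*\ge m)\lesssim1/n$.
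\end{proof}

\subsection{Proof of Theorem \ref{conv}}

We work in the ideal system, with the following filtration on the time axis of the stream. At time $s$ it contains the interpolation variables, the stream up to $s$, and the whole of each cycle whose piece is complete. The assignment of instants to cells is predictable. The stream has the output type. Its rate $r_s$ on piece $i$ is $f(t_i)$ for type $\tB$, and the rate $\varrho_i$ of Lemma \ref{cyc} for type $\tP$. On synthetic noise it is $r(\hat f_q)$. Here and in Steps 1 and 2, $r(\cdot)$ refers to the output type.

\medskip
\noindent{\it Step 1: the error in the rate.} For $0\le k<S/m$, let
\[
e_k=\sum_u\pi_u\sup_{s\in\text{cell }(k,u)}|r_s-r(f_k)| .
\]
We claim that
\begin{equation}\label{ek}
\E^*\sum_km\,e_k^2\lesssim\eps_n^2 .
\end{equation}
Suppose that the source $I$ of $(k,u)$ lies in period $q\ge0$. By \eqref{rule} and Lemma \ref{cyc}(i), the supremum is at most a constant times
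\[
(u/n)^\beta+\theta_q^2+\theta_q1_{\{I\text{ is short}\}} .
\]
By Lemma \ref{est}, its $L^2$ norm is $O\big(M^{-1/2}(u/M)^\beta+M^{-1}\big)$. For $u=m$ this is $O(1/M)$, by \eqref{sc1}. By \eqref{pi}, the cells with $u>m$ contribute to $\|e_k\|_2$ at most a constant times
\[
\frac1M+\frac1M\sum_u(u/M)^{\beta-1/2-\eta}\lesssim\frac1M .
\]
The cells with source in $[0,S)$ thus contribute $O(n/M^2)$ to \eqref{ek}.

A source in $(-\infty,0)$ occurs only when $u>m$ and $u\ge v:=(k+1)m$, and the supremum is then $O(M^{-1/2})$. These cells contribute $O(M^{-1/2}v^{-1/2}(M/v)^\eta)$ to $e_k$. Their contribution to \eqref{ek} is $O(M^{-1}(M/m)^{2\eta})$, which is $O(n/M^2)$ because $2\eta<1$. This proves the claim.

\medskip
\noindent{\it Step 2: proof of \eqref{c1}.} We correct the whole error of $D_k$ on its last cell. For $0\le k<S/m$ and $s$ in the cell $(k,m)$, put
\[
\tilde r_s=r(f_k)-\frac1{m\pi_m}\int_{D_k\setminus\text{cell }(k,m)}\big(r_v-r(f_k)\big)dv ,
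\]
and put $\tilde r=r$ elsewhere. The right-hand side is known when round $k$ begins, so $\tilde r$ is predictable. It differs from $r(f_k)$ by $O(w(m))=o(1)$, so $\tilde r$ is bounded away from zero. Moreover, $|\tilde r-r|\le2e_k$ on this cell. By Lemma \ref{tv} and \eqref{ek}, the measure $\tilde\P$ under which the stream has rate $\tilde r$ satisfies $\|\tilde\P-\P^*\|\lesssim\eps_n$.

With the convention $f_{-2}=f_{-1}=\hat f_0$, we have $\int_{D_k}\tilde r_sds=m\,r(f_k)$ for $-2\le k<S/m$. The sets $D_k$ are disjoint and predictable. We use the time change theorems of Knight and Meyer \cite{Mey}: orthogonal continuous martingales, or counting processes with continuous compensators and no common jumps, become independent standard Brownian motions or Poisson processes when run on their own clocks. Under $\tilde\P$, on an extension of the space, this gives
\[
X(D_k)=mf_k+\Pi_k(m)\quad\text{(type $\tB$)},\qquad X(D_k)=\Pi_k(mf_k^2/4)\quad\text{(type $\tP$)},
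\]
where the $\Pi_k$ are independent standard processes, independent also of the interpolation variables.

Each $f_k$ is a function of the output before $I_{k+2}$. By induction on $k$, the output under $\tilde\P$ is therefore exactly a process of the output type with signal $f_k$ on $I_{k+2}$. This signal differs from $f$ by $O(1/M)$, except on the first two blocks, where the difference is $O(M^{-1/2})$. By Lemma \ref{tv} and \eqref{sc2}, its law is within $O((n/M^2+m/M)^{1/2})=O(\eps_n)$ of $\Q^f$. Lemma \ref{couple} gives \eqref{c1}.

\medskip
\noindent{\it Step 3: proof of \eqref{c2} at the ends of periods.} We return to $\P^*$. For two sequences indexed by $Q\le S/M$, write $\approx$ if their maximal difference, multiplied by $1_{\{T^*<m\}}$, has expectation $O(n/M)$. Put $\gamma_q^\tP=1$ and $\gamma_q^\tB=f(qM)/2$. These weights are bounded and change by $O(M^{-1/2})$ from one period to the next. For each type, let
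\[
\Sigma_Q=\sum_{0\le q<Q}\gamma_q\sum_{t_i\in\text{period }q}\xi_i .
\]
We show that $\Mc_{QM}(Z^\inn)\approx\Sigma_Q^\inn\approx\Sigma_Q^\out\approx\Mc_{QM}(Z^\out)$.

For the first relation, let $W$ be $Z^\inn$ minus the integral of the input rate associated with $f$, and let $s_q$ be the first $t_i\ge qM$. On $\{T^*<m\}$ we have
\[
W_{s_{q+1}}-W_{s_q}=\sum_{t_i\in\text{period }q}\xi_i^\inn+O(1+M\theta_q^2),\qquad|W_{s_q}-W_{qM}|\lesssim m .
\]
For type $\tB$, the second bound holds because $x$ stays in $[-aT^\tP,1/a]$ during a cycle. Now $\Mc_{QM}(Z^\inn)=\sum_{q<Q}\gamma^\inn_q(W_{(q+1)M}-W_{qM})$. By summation by parts, replacing the times $qM$ by $s_q$ costs $O(m+m\,nM^{-3/2})=O(n/M)$. Lemma \ref{est} then gives the first relation.

By Lemma \ref{cyc}(ii), the variables $\gamma_q^\tP\xi_i^\tP-\gamma_q^\tB\xi_i^\tB$ are martingale differences whose conditional variances are $O(\theta_q^2)$. Their total variance is $O(n/M)$. Doob's inequality gives the second relation.

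For the third, write $\gamma=\gamma^\out$ and $\bar X(D)=\int1_D\,(dX_s-r_sds)$. For $k\ge0$, the increment of $Z^\out-\int r(f)dt$ over $I_{k+2}$ is $\bar X(D_k)+O(me_k+m/M)$. For $k<0$ it is $\bar X(D_k)+O(m)$. Let $O_q$ be the union of the $D_k$ with $I_{k+2}$ in period $q$. By \eqref{ek} and the Cauchy--Schwarz inequality,
\[
\Mc_{QM}(Z^\out)\approx\sum_{0\le q<Q}\gamma_q\bar X(O_q).
\]
Let $R_q$ be the set of instants assigned to cells during the rounds of period $q$. It has length $M$. Let $R_{-1}$ be the initial synthetic segment, of length $O(M)$, and put $O_{-1}=\emptyset$, $\gamma_{-1}=0$. Then $R_q\subset O_q\cup O_{q+1}\cup O_{q+2}$, so that
\[
\sum_{0\le q<Q}\gamma_q\big(\bar X(O_q)-\bar X(R_q)\big)=\sum_{-1\le q<Q}\ \sum_{j=0}^2\big(\gamma_{q+j}1_{\{q+j<Q\}}-\gamma_q\big)\bar X(R_q\cap O_{q+j}).
\]
The coefficients are $O(M^{-1/2})$, except for $q\in\{-1,Q-2,Q-1\}$, where they are bounded. Each set $R_q\cap O_{q+j}$ is predictable and has length $O(M)$, whence $\|\bar X(R_q\cap O_{q+j})\|_p\lesssim\sqrt M$. The expected maximum over $Q$ of the modulus of this sum is thus $O(n/M+(n/M)^{1/p}\sqrt M)=O(n/M)$.

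It remains to compare $\sum_{0\le q<Q}\gamma_q\bar X(R_q)$ with $\Sigma^\out_Q$. Their difference is the integral with respect to $\bar X$, up to a stopping time, of a bounded predictable process supported on the synthetic and discarded instants. By \eqref{pi} and Lemma \ref{est} with $p$ large, the synthetic length in a period has expectation at most a constant times
\[
M\sum_u\pi_u(u/M)^p\lesssim\sqrt M .
\]
The discarded length in a period $I$ is the synthetic length plus $\Delta_I$, so it obeys the same bound. By Doob's inequality and \eqref{sc2}, the maximal difference has $L^2$ norm $O((n/\sqrt M)^{1/2})=O(n/M)$. This proves the third relation. Since $n/M\asymp\sqrt n\,\eps_n$, Lemma \ref{couple} gives \eqref{c2} with $t$ restricted to multiples of $M$.

\medskip
\noindent{\it Step 4: inside the periods.} The process $\Mc(Z^\inn)$ in the closed loop, and the process $\Mc(Z^\out)$ under $\Q^f$, are martingales with bounded jumps whose brackets grow at a bounded rate. For each of them, the largest oscillation over a period has expectation $O((n/M)^{1/p}\sqrt M)=O(n/M)$. For the output, the corresponding truncated expectation transfers to the closed loop by \eqref{c1}. This completes the proof of \eqref{c2}. \qed

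\begin{Corollary}\label{vec}
Consider finitely many inputs of the same type, each with its own independent converter. Suppose that the signal of each obeys \eqref{rule}, but may depend on the past of all the outputs. Then \eqref{c1} holds for the joint law of the outputs, and \eqref{c2} holds for each component.
\end{Corollary}

\begin{proof}
Drive each component by its own independent noise, and let its output be either converted or genuine. Fix the noises and auxiliary variables of all components but one. Block by block, the other outputs are then functions of the past of the remaining output, so the signal of that component is a feedback rule. Theorem \ref{conv} applies conditionally. It gives \eqref{c2}, and it shows that switching this component from converted to genuine moves the joint law by $O(\eps_n)$. We switch the components one at a time.
\end{proof}

\section{The two stochastic control problems}

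\subsection{Coefficients and gain}

Let $(\Omega,\Fc,\P)$ carry a reference filtration $\F=(\Fc_t)_{0\le t\le1}$. The $\sigma$-field $\Fc$ may contain variables which are never observed. Let $E$ be a finite set of marks and $A$ a Polish control set. Control paths $\alpha:[0,1]\to A$ are identified when equal almost everywhere, and carry the Borel structure of convergence in measure. We are given:

\smallskip
\noindent - an $\F$-predictable process $h$, which is the observed factor of the intensity;

\noindent - jointly measurable maps $\Lambda^e_t(\omega,\alpha,x)$, for $e\in E$ and $x\in\R^E$, which depend on the path $\alpha$ only through its restriction to $[0,t]$;

\noindent - $\Fc_0$-measurable initial estimates $\lambda^e$, $e\in E$;

\noindent - a measurable gain $G(\omega,\alpha,\ell)$, where $\ell$ is a c\`adl\`ag path in $\R^E$.

\smallskip
\noindent We omit $\omega$ from the notation, and stress that $\Lambda$ need not be $\F$-adapted. For $0<\beta<1$ and $\kappa\ge2$, our hypothesis is that, for all values of the arguments,
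\[
{\bf(H_\beta)}\qquad
\begin{cases}
\kappa^{-1}\le h,\ \Lambda^e,\ \lambda^e\le\kappa,\qquad|\Lambda_0^e(\alpha,0)-\lambda^e|\le\kappa\,n^{-\beta/(2\beta+1)},\\[1mm]
|\Lambda^e_t(\alpha,x)-\Lambda^e_s(\alpha,x')|\le\kappa\,(|t-s|+1/n)^\beta+\kappa\,|x-x'|,\\[1mm]
0\le G\le1,\qquad|G(\alpha,\ell)-G(\alpha,\ell')|\le\kappa\sqrt n\,\sup_t|\ell_t-\ell'_t| .
\end{cases}
\]
All these data, including the probability space, may depend on $n$.

\subsection{The problem with defaults}

Let $N^e$ count the defaults with mark $e$, and let $L=N/n$ be the loss. We work on the product of $\Omega$ with the canonical space of $N$. The global filtration $\G$ is the progressive enlargement of $\F$ by $N$, and a control is an $A$-valued $\G$-predictable process. Under $\P^\alpha$, the variable $\omega$ has law $\P$ and, given $\omega$, the process $N^e$ has intensity
\[
n\,h_t\,\Lambda^e_t(\alpha,L_{t-}).
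\]
The value is
\[
V=\sup_\alpha\E^\alpha\big[G(\alpha,L)\big].
\]

\subsection{The Brownian problem}

The agent now observes $\F$ and a continuous process $Y=(Y^e)$, and controls are predictable for the filtration that they generate. Under $\bar\P^\alpha$, the variable $\omega$ has law $\P$ and, given $\omega$,
\begin{equation}\label{bm}
dY^e_t=2h_t\sqrt{\Lambda^e_t}\,dt+\sqrt{h_t/n}\;dB^e_t,\qquad
dL^e_t=h_t\Lambda^e_t\,dt+\sqrt{h_t\Lambda^e_t/n}\;dB^e_t .
\end{equation}
Here $\Lambda_t=\Lambda_t(\alpha,L_t)$, $Y_0=L_0=0$, and $B$ is a standard Brownian motion.

This is a weak formulation. One starts from a reference probability under which $Y=\int\sqrt{h/n}\,dB^0$, with $B^0$ a Brownian motion independent of $\omega$. One then solves the Lipschitz equation $dL^e=\sqrt{\Lambda^e}\,dY^e-h\Lambda^edt$ and applies Girsanov's theorem. If $\F$ is generated by a Brownian motion, so is the observation filtration under the reference probability. The value is
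\[
\bar V=\sup_\alpha\bar\E^\alpha\big[G(\alpha,L)\big].
\]

\begin{Remark}
No regularity is required of $G$ in $(\omega,\alpha)$. It may involve any state which is a measurable function of these variables, as well as stopping, detection and tracking criteria at any scale. The constant $\kappa\sqrt n$ allows $G$ to depend on the fluctuations of the loss. The factor $h$ needs no regularity in time. The condition at time $0$ asks that the initial intensity be known with the accuracy at which a $\beta$-H\"older intensity can be estimated from recent defaults. Without a condition of this kind, a decision could rest on the first few defaults, which are not Gaussian.
\end{Remark}

\section{Brownian reduction of the stochastic control problem}

\begin{Theorem}\label{main}
Let $1/2<\beta<1$. There is a constant $C$, depending only on $\beta$, $\kappa$ and $|E|$, such that under ${\bf(H_\beta)}$
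\[
|V-\bar V|\le C\,n^{-\frac{2\beta-1}{4\beta+2}} .
\]
More precisely, the observations of each model can be turned into observations of the other by a randomized nonanticipative map, depending only on $n,\beta,\kappa,\lambda$ and $h$, with the following property. Every control, when applied to the transformed observations, earns its original expected gain up to $C\eps_n$.
\end{Theorem}

\begin{Remark}
An agent facing defaults may therefore solve the single problem $\bar V$ and feed its solution with converted data. No strategy based on the individual default times does better by more than $2C\eps_n$. Unlike the decomposition of \cite{Pham}, the reduction is approximate. In exchange it has no recursion, and it improves as $n$ grows.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{main}]
We fix $\omega$ and obtain estimates which are uniform in $\omega$.

\medskip
\noindent{\it Step 1: change of time.} We use the $\F$-adapted clock $s=n\int_0^th_vdv$. Its final value is at most $S$, and we extend $\Lambda$ beyond this value as a constant function of time. On this clock, let $Z$ stand for $N$ or $nY$, and let $\Lc$ stand for $nL$. In both models, $Z$ has the signal
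\begin{equation}\label{phi}
\phi_s=2\sqrt{\Lambda_s(\alpha,\Lc_{s-}/n)},
\end{equation}
and, componentwise,
\begin{equation}\label{loss}
\Lc=Z\quad\text{(type $\tP$)},\qquad d\Lc=\tfrac12\phi\,dZ-\tfrac14\phi^2ds\quad\text{(type $\tB$)}.
\end{equation}
We use one converter for each mark $e$, with $\hat f_0=2\sqrt{\lambda^e}$.

Call one model the input model and the other the output model. Let $\alpha$ be a control of the output model, and let $\Q$ be the resulting law of $Z^\out$. Let $\alpha'$ be the randomized control of the input model obtained by applying $\alpha$ to the converted observations. Equations \eqref{phi}--\eqref{loss}, with the same control path $\alpha(Z^\out)$, define $(\phi^\out,\Lc^\out)$ from $Z^\out$ and $(\phi^\inn,\Lc^\inn)$ from $Z^\inn$. For an output of type $\tB$, we fix Borel versions of these functionals under the Wiener measure.

\medskip
\noindent{\it Step 2: a feedback rule.} For $km\le S$, let $f_k$ be a $J^E$-valued version of $\phi^\out_{km}$ depending only on the output up to time $km$. At the first index where \eqref{rule} would fail for some mark, freeze the sequence at its previous value. Freeze it also after time $S$. This defines a feedback rule.

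Under $\Q$, outside an event of probability $O(ne^{-cm})$, the process $\Lc^\out$ oscillates by $O(m)$ over every block. By ${\bf(H_\beta)}$, we then have $|\phi^\out_s-\phi^\out_t|\lesssim((|s-t|+m)/n)^\beta$. If $K$ and $C_0$ are large enough constants, no freezing occurs before $S$, and the event
\[
\Gamma=\Big\{\Lc^\out\text{ is c\`adl\`ag and }\sup_{s\le S}|\phi_s^\out-f(s)|\le C_0/M\Big\}
\]
holds. Lemma \ref{tv} gives $\|\Q-\Q^f\|\lesssim\eps_n$. By Corollary \ref{vec}, the closed loop with rule $f$ satisfies
\begin{equation}\label{outlaw}
\|\mathrm{Law}(Z^\out)-\Q\|\lesssim\eps_n .
\end{equation}
In particular, $\Gamma$ has probability $1-O(\eps_n)$ in the closed loop.

\medskip
\noindent{\it Step 3: the two losses are close.} Let $Z$ be either the input in the closed loop or the output under $\Q^f$. In both cases $Z$ has signal $f$. With $C_1$ a large constant, let
\[
\sigma=S\wedge\inf\big\{s:|\phi_s-f(s)|>C_1n^{-1/2}\big\}.
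\]
We claim that
\begin{equation}\label{lm}
\E\sup_{s\le\sigma}\Big|\Lc_s-\int_0^s\frac{f^2}4\,dv-\Mc_s(Z)\Big|\lesssim\sqrt{n/M}.
\end{equation}
For type $\tP$ the expression vanishes. For type $\tB$, write $dZ=f\,ds+dW$. By \eqref{loss}, the expression inside the modulus equals
\[
-\frac14\int_0^s(\phi-f)^2dv+\int_0^s\Big(\frac\phi2-g\Big)dW .
\]
Before $\sigma$, the first term is $O(1)$ and $|\phi/2-g|\lesssim M^{-1/2}$. This proves \eqref{lm}.

Since $M\gtrsim\sqrt n$, we have $\sigma^\out=S$ on $\Gamma$. Combining \eqref{lm} for the input and the output with \eqref{c1} and \eqref{c2}, we get in the closed loop
\[
\E\Big[1\wedge n^{-1/2}\sup_{s\le\sigma^\inn}|\Lc_s^\inn-\Lc_s^\out|\Big]\lesssim\eps_n .
\]
On $\Gamma$, the Lipschitz property of $\Lambda$ gives
\begin{equation}\label{sig}
|\phi^\inn_s-f(s)|\lesssim M^{-1}+n^{-1}|\Lc^\inn_{s-}-\Lc^\out_{s-}|,
\end{equation}
with a constant independent of $C_1$. Suppose that $\Gamma$ holds and that the last supremum is at most $\sqrt n$. By right-continuity, the right-hand side of \eqref{sig} is then $O(n^{-1/2})$ up to $\sigma^\inn$ and slightly beyond. For $C_1$ large, this forces $\sigma^\inn=S$. Consequently
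\begin{equation}\label{ll}
\E\Big[1\wedge n^{-1/2}\sup_{s\le S}|\Lc_s^\inn-\Lc_s^\out|\Big]\lesssim\eps_n .
\end{equation}

\noindent{\it Step 4: conclusion.} By \eqref{sig}, \eqref{ll} and Lemma \ref{tv}, changing the input signal from $f$ to $\phi^\inn$ on $[0,S]$ moves the law of $(U,Z^\inn)$ by $O(\eps_n)$. The new law is that of the input model under the control $\alpha'$. So the expected gain of $\alpha'$ is, up to $O(\eps_n)$, the expectation of $G(\alpha(Z^\out),L^\inn)$ in the closed loop. By \eqref{ll} and ${\bf(H_\beta)}$, we may replace $L^\inn$ by $L^\out$ at a cost $O(\eps_n)$. By \eqref{outlaw}, the result is within $O(\eps_n)$ of the expected gain of $\alpha$.

Integration over $\omega$ proves the second assertion. For almost every value of $U$, the converted observations form an adapted process, so $\alpha'$ is an ordinary control. Its expected gain, averaged over $U$, is therefore at most the value of the input model. We take the supremum over $\alpha$ and then exchange the two models.
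\end{proof}

\section{Optimality of the rate and the case of rough frailty}

The example below follows the idea of \cite{BZ,RS}, which is to compare Bayes risks for many independent bits under a non-uniform prior. We give a direct proof for our class of problems.

\begin{Theorem}\label{lower}
Let $0<\beta<1$ and $\kappa\ge2$. There is $c>0$ such that, for all large $n$, some data satisfying ${\bf(H_\beta)}$ have
\[
|V-\bar V|\ge c\,\big(1\wedge n^{-\frac{2\beta-1}{4\beta+2}}\big).
\]
If $\beta<1/2$, the data can be chosen so that $|V-\bar V|\to1$.
\end{Theorem}

\begin{proof}
{\it Step 1: the problem.} Take $\F$ trivial, $h=\lambda^e=1$ and $A=\{0,1\}$. All marks but one have $\Lambda^e=1$ and play no role. Let
\[
b=\lfloor c_0n^{1/(2\beta+1)}\rfloor,\qquad\delta=\frac1{2b},\qquad\rho=(4n\delta)^{-1/2},\qquad\psi(x)=\sqrt3\,(1-|2x-1|),
\]
so that $\int_0^1\psi^2=1$ and $\rho\to0$. Let $\omega_0,\ldots,\omega_{b-1}$ be independent Bernoulli variables with mean $1/3$. Put
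\[
\Lambda_t=\big(1+\omega_j\rho\,\psi(t/\delta-j)\big)^2\quad\text{on }[j\delta,(j+1)\delta],\qquad\Lambda_t=1\quad\text{on }[1/2,1].
\]
The H\"older constant of $\Lambda$ is $O(\rho\delta^{-\beta})=O(c_0^{\beta+1/2})$, which is at most $\kappa$ for $c_0$ small.

A control guesses $\omega_j=1$ if it equals $1$ on more than half of $[1/2+j\delta,1/2+(j+1)\delta]$, and guesses $\omega_j=0$ otherwise. Let $G$ be the indicator of making at most $k$ errors. Then ${\bf(H_\beta)}$ holds. In both models the $\omega_j$ are independent given the observations, so guessing the more likely value of each minimizes the number of errors in the stochastic order. The resulting errors are independent and identically distributed. Hence
\[
V=\P\big(\mathrm{Bin}(b,p_\tP)\le k\big),\qquad\bar V=\P\big(\mathrm{Bin}(b,p_\tB)\le k\big),
\]
where $p_\tP$ and $p_\tB$ are the Bayes errors for one bit.

\medskip
\noindent{\it Step 2: the error for one bit.} Let $R$ be the log-likelihood ratio of $\omega_j=1$ against $\omega_j=0$, and let $\E_0$ be the expectation under $\omega_j=0$. The Bayes error is $\frac23\E_0[1\wedge e^{R-\log2}]$. With $z=1/2+it$, Fourier inversion of $e^{-|x|/2}$ shows that it equals
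\begin{equation}\label{bayes}
\frac1{3\pi}\int_\R\frac{2^{-z}\,\E_0[e^{zR}]}{t^2+1/4}\,dt .
\end{equation}
In the Brownian model, $\log\E_0e^{zR}=z(z-1)/2=-(t^2+1/4)/2$. In particular $p_\tB\in(0,1)$ does not depend on $n$. In the model with defaults, $\E_0e^{zR}=e^{\Psi(z)}$, where
\begin{align*}
\Psi(z)&=n\delta\int_0^1\Big[(1+\rho\psi)^{2z}-1-z\big((1+\rho\psi)^2-1\big)\Big]dx\\
&=\frac{z(z-1)}2+\frac\rho6\,z(z-1)(2z-1)\int_0^1\psi^3dx+O(\rho^2|z|^4).
\end{align*}
Moreover, since $\psi$ is uniformly distributed on $[0,\sqrt3]$ under the Lebesgue measure,
\[
-\mathrm{Re}\,\Psi(z)\ge n\delta\int_0^1\big[1-\cos\big(2t\log(1+\rho\psi)\big)\big]dx\gtrsim t^2\wedge\rho^{-2}.
\]
In \eqref{bayes} we use the expansion for $|t|\le\rho^{-1/10}$ and the last bound elsewhere. This gives $p_\tP-p_\tB=c_1\rho+O(\rho^2)$, where $c_1$ is a nonzero multiple of $\int_\R t\,2^{-it}e^{-t^2/2}dt$. Thus $c_1\ne0$.

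\medskip
\noindent{\it Step 3: the values.} Take $k=\lfloor bp_\tB\rfloor$. The function $p\mapsto\P(\mathrm{Bin}(b,p)\le k)$ has derivative $-b\,\P(\mathrm{Bin}(b-1,p)=k)$. By Stirling's formula, its modulus is at least of order $\sqrt b$ for $|p-p_\tB|\le b^{-1/2}$. Therefore $|V-\bar V|\gtrsim1\wedge\rho\sqrt b$, and $\rho\sqrt b\asymp b/\sqrt n\asymp\eps_n$.

If $\beta<1/2$, then $\rho\sqrt b\to\infty$. We take instead $k=\lfloor b(p_\tP+p_\tB)/2\rfloor$, and Chebyshev's inequality gives $|V-\bar V|\to1$.
\end{proof}

\section{Applications to credit portfolios}

\subsection{A pool of $n$ names with contagion and frailty}

Consider $n$ names and a single mark. Given $\omega$, each surviving name defaults with intensity $h_t\,\Theta_t\,c(L_{t-})$. Here $\Theta$ is a frailty and $c$ is a Lipschitz contagion function, with $\Theta_0=c(0)=1$. All three factors are bounded above and away from zero, and are continued as constants in time after the horizon. The agent observes $\F$ and the ranked default times $\tau_1\le\cdots\le\tau_n$. These have a conditional density given $\Fc_t$, as in \cite{Pham}. Immersion fails in general when $\Theta$ depends on the future of $\F$.

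In this model $\Lambda_t(x)=(1-x)\Theta_t\,c(x)$. If $\bar h$ bounds the individual intensities, then $1-L_1\ge e^{-\bar h}/2$ outside an event of exponentially small probability. We may thus project $x$ on $[0,1-e^{-\bar h}/2]$ in the formula for $\Lambda$, at an exponentially small cost in $V$. If $\Theta$ lies in a fixed $\beta$-H\"older ball with $1/2<\beta<1$, Theorem \ref{main} applies to the truncated coefficient. The $n$ default times are replaced by one Brownian observation, with error $O(\eps_n)$.

Diffusive frailties of small volatility are also covered. Let $\Theta_t=\Phi(n^{-\delta}W_t)$, where $\delta>0$, $W$ is a hidden Brownian motion, and $\Phi$ is Lipschitz, bounded above and away from zero, with $\Phi(0)=1$. With probability $1-O(1/n)$,
\[
|W_t-W_s|\lesssim\sqrt{(|t-s|+1/n)\log n}\qquad\text{for all }s,t\le1 .
\]
We put $\Theta=1$ off this event, which changes both values by $O(1/n)$. The conditions on $\Lambda$ in ${\bf(H_\beta)}$ then hold for every $\beta<(1/2+\delta)\wedge1$. So the reduction is valid for every $\delta>0$, including the range $\delta<1/2$ in which the information carried by the defaults is unbounded.

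\subsection{Indifference pricing of thin tranches}

Let the terminal wealth $X(\omega,\alpha,L)$ and the claim $H(\omega,L)$ be bounded uniformly in $n$, and Lipschitz in $L$ with constant $O(\sqrt n)$. An example of a claim is the tranche $H=1\wedge\sqrt n\,(L_1-\ell_0)^+$, whose width is that of the fluctuations of the loss. The wealth, capped above and below, may include a position in the pool of the form $\sqrt n\int\vartheta_t\,dL_t$, where $\vartheta$ is a controlled exposure of uniformly bounded size and variation.

For the exponential utility with risk aversion $p>0$, the indifference price is
\[
\pi=\frac1p\log\frac{\inf_\alpha\E^\alpha[e^{-p(X-H)}]}{\inf_\alpha\E^\alpha[e^{-pX}]}.
\]
Let $\bar\pi$ be the same quantity in the Brownian model \eqref{bm}, and let the intensity satisfy ${\bf(H_\beta)}$ with $1/2<\beta<1$. Both infima are bounded away from zero. After an affine normalization of the gain, Theorem \ref{main} applies to each of them. Hence
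\[
|\pi-\bar\pi|\lesssim n^{-\frac{2\beta-1}{4\beta+2}},
\]
and a Brownian hedge applied to the converted defaults achieves its expected utility up to an error of the same order.

\begin{Remark}
Our results do not cover unbounded gains, or exposures to individual defaults that are rebalanced with unbounded variation. For Lipschitz or smoother frailties, Theorem \ref{main} gives the rate $n^{-\gamma}$ for every $\gamma<1/6$, and we have not determined the exact rate.
\end{Remark}

\begin{thebibliography}{99}\small

\bibitem{ABC} Abeille M., Bouchard B. and L. Croissant (2021): ``Diffusive limit approximation of pure-jump optimal stochastic control problems'', arXiv:2106.12848.

\bibitem{Adu} Adusumilli K. (2023): ``Optimal tests following sequential experiments'', arXiv:2305.00403.

\bibitem{AY} Az\'ema J. and M. Yor (1979): ``Une solution simple au probl\`eme de Skorokhod'', {\it S\'eminaire de Probabilit\'es XIII}, 90--115.

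\bibitem{BCLZ} Brown L., Carter A., Low M. and C.-H. Zhang (2004): ``Equivalence theory for density estimation, Poisson processes and Gaussian white noise with drift'', {\it Ann. Statist.}, 32, 2074--2097.

\bibitem{BZ} Brown L. and C.-H. Zhang (1998): ``Asymptotic nonequivalence of nonparametric experiments when the smoothness index is 1/2'', {\it Ann. Statist.}, 26, 279--287.

\bibitem{BF} Budhiraja A. and E. Friedlander (2016): ``Diffusion approximations for controlled weakly interacting large finite state systems with simultaneous jumps'', arXiv:1603.09001.

\bibitem{DEHS} Duffie D., Eckner A., Horel G. and L. Saita (2009): ``Frailty correlated default'', {\it J. Finance}, 64, 2089--2123.

\bibitem{EJJ} El Karoui N., Jeanblanc M. and Y. Jiao (2010): ``What happens after a default: the conditional density approach'', {\it Stochastic Process. Appl.}, 120, 1011--1032.

\bibitem{GLN} Genon-Catalot V., Lar\'edo C. and M. Nussbaum (2002): ``Asymptotic equivalence of estimating a Poisson intensity and a positive diffusion drift'', {\it Ann. Statist.}, 30, 731--753.

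\bibitem{GSSS} Giesecke K., Spiliopoulos K., Sowers R. and J. Sirignano (2011): ``Large portfolio asymptotics for loss from default'', arXiv:1109.1272.

\bibitem{Gre} Greenshtein E. (1996): ``Comparison of sequential experiments'', {\it Ann. Statist.}, 24, 436--448.

\bibitem{HP} Hirano K. and J. Porter (2023): ``Asymptotic representations for sequential decisions, adaptive experiments, and batched bandits'', arXiv:2302.03117.

\bibitem{JKP} Jiao Y., Kharroubi I. and H. Pham (2013): ``Optimal investment under multiple defaults risk: a BSDE-decomposition approach'', {\it Ann. Appl. Probab.}, 23, 455--491.

\bibitem{KLS} Kabanov Yu., Liptser R. and A. Shiryaev (1986): ``On the variation distance for probability measures defined on a filtered space'', {\it Probab. Theory Related Fields}, 71, 19--35.

\bibitem{KL} Kharroubi I. and T. Lim (2014): ``Progressive enlargement of filtrations and backward stochastic differential equations with jumps'', {\it J. Theoret. Probab.}, 27, 683--724.

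\bibitem{KW} Kuang X. and S. Wager (2021): ``Weak signal asymptotics for sequentially randomized experiments'', arXiv:2101.09855.

\bibitem{Kurtz} Kurtz T. (1978): ``Strong approximation theorems for density dependent Markov chains'', {\it Stochastic Process. Appl.}, 6, 223--240.

\bibitem{LeCam} Le Cam L. (1979): ``A reduction theorem for certain sequential experiments. II'', {\it Ann. Statist.}, 7, 847--859.

\bibitem{Mey} Meyer P.-A. (1971): ``D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight'', {\it S\'eminaire de Probabilit\'es V}, 191--195.

\bibitem{Nor} Norberg E. (2002): ``Comparison of statistical experiments with filtered probability spaces'', {\it Statist. Decisions}, 20.

\bibitem{Nus} Nussbaum M. (1996): ``Asymptotic equivalence of density estimation and Gaussian white noise'', {\it Ann. Statist.}, 24, 2399--2430.

\bibitem{Pham} Pham H. (2010): ``Stochastic control under progressive enlargement of filtrations and applications to multiple defaults risk management'', {\it Stochastic Process. Appl.}, 120, 1795--1820.

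\bibitem{RS} Ray K. and J. Schmidt-Hieber (2016): ``The Le Cam distance between density estimation, Poisson processes and Gaussian white noise'', arXiv:1608.01824.

\bibitem{Tay} Taylor H. (1975): ``A stopped Brownian motion formula'', {\it Ann. Probab.}, 3, 234--246.

\end{thebibliography}

\end{document}
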